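\documentclass[11pt,a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\CP{\mathbb{CP}}
\def\HP{\mathbb{HP}}
\def\tmf{\mathsf{tmf}}
\def\End{\mathsf{End}}
\def\ra{\rightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\id{\mathrm{id}}

\begin{document}
\title[Describing wild ramification without differentials]{Describing wild
ramification for topological modular forms without differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tate spectrum serves as a test for wild ramification of commutative ring
spectra. H\"oning and Richter determined it for $\tmf_1(3)$ at the prime $2$
and for $\tmf(2)$ at the prime $3$, and they found many $n$ for which it is
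non-trivial for $\tmf(n)$. We give a short proof of these results in which no
non-zero differential occurs. We smash with a finite complex that makes the
group action on homotopy groups almost free, and we use the Tate diagonal to
remove the complex again.
\end{abstract}
\maketitle

\section{Introduction}

For a $G$-Galois extension of number fields $K \subset L$, the group
$\hat{H}^0(G;\mathcal{O}_L)$ is the cokernel of the trace
$\mathcal{O}_L \ra \mathcal{O}_K$, and it is non-zero exactly when some prime
ramifies wildly. Following a suggestion of Rognes, H\"oning and Richter
\cite{hr} let the Tate spectrum $B^{tG}$ play the role of this group for a
commutative ring spectrum $B$ with a $G$-action. Their main results on wild
ramification \cite[Theorems 3.12--3.14]{hr} concern connective topological
modular forms with level structure:
\begin{enumerate}
\item $\tmf_1(3)_{(2)}^{tC_2} \simeq \bigvee_{i \in \Z} \Sigma^{8i} H\F_2$.
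\item $\tmf(2)_{(3)}^{t\Sigma_3} \simeq \bigvee_{i \in \Z} \Sigma^{12i} H\F_3$.
\item $\tmf(n)^{tGL_2(\Z/n\Z)} \not\simeq *$ if $n \geq 2$ is odd or a power
  of $2$.
\end{enumerate}
We reprove all three, as Theorems \ref{thm:three}, \ref{thm:two} and
\ref{thm:n}. Statement (3) only involves $\pi_0$, so the work lies in (1) and
(2).

The proofs of (1) and (2) in \cite{hr} follow two Tate spectral sequences page
by page. The differentials $d^3$ and $d^7$ are imported from Mahowald and Rezk
\cite{mr}, the differentials $d^5$ and $d^9$ from Stojanoska \cite{st}, and a
theorem of Hopkins and Mahowald gives the splitting into Eilenberg-MacLane
spectra. Another route to (1) is to use that $\tmf_1(3)$ is a form of
$BP\mathbb{R}\langle 2\rangle$, as shown by Hill and Meier \cite{hm}, and to
follow Hu's calculation for $BP\mathbb{R}\langle n\rangle$
\cite[Theorem 2.1]{hu}. This requires a Real orientation of $\tmf_1(3)$ and
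the calculations for Real bordism. Hahn, Senger and Wilson \cite{hsw} develop
an analogous orientation theory for $\tmf(2)$.

We need none of this, nor any homotopy group of $\tmf$ or $\tmf_0(3)$. Our
input about $B = \tmf_1(3)_{(2)}$ and $B = \tmf(2)_{(3)}$ is the coefficient
ring and the Weierstrass equation. The argument has two steps. First, the Tate
diagonal provides a ring map $B \ra B^{tC_p}$ although the action is not
trivial. Hence $B^{tC_p} \wedge X$ is a wedge of shifted copies of $B^{tC_p}$
for every finite spectrum $X$ with even cells. Second, for a suitable $X$ the
Tate cohomology of $B_*X$ is tiny, and the spectral sequence for
$B^{tC_p} \wedge X$ collapses for parity reasons. The period of $B^{tC_p}$ is
then found by counting cells. We set this up in \ref{subsec:complexes} and
supply the spectra $X$ in Section \ref{sec:describing}.

Simplifying a calculation by smashing with a finite complex is an old idea. It
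goes back to Wood's equivalence $ko \wedge C\eta \simeq ku$ and its analogues
for $\tmf$; see \cite{mathew} and \cite{carrick}. The ring map in Lemma
\ref{lem:free} is the Tate-valued Frobenius of Nikolaus and Scholze
\cite[\S IV.1]{ns}, twisted by the action as in the norm maps of \cite{hhr}.
The origins of our complexes are indicated in Remark \ref{rem:credit}. Our
contribution is the counting argument of Proposition \ref{prop:count} and its
application to (1) and (2).

Commutative ring spectra are $E_\infty$-rings, and groups act on them through
$E_\infty$-maps. We write $B_*$ for $\pi_*B$ and $DX$ for the
Spanier-Whitehead dual of $X$. Auxiliary finite spectra always carry the
trivial action.

\section{Detecting the Tate spectrum}

We use that $(-)^{tG}$ is exact and lax symmetric monoidal
\cite[\S I.3]{ns}, and that the Tate spectral sequence
\[ E^2_{r,s} = \hat{H}^{-r}(G;\pi_sY) \Longrightarrow \pi_{r+s}Y^{tG} \]
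converges strongly if it collapses at $E^2$ \cite[Theorem 8.2]{boa}.

\subsection{The bottom homotopy group}

The following fact is standard.

\begin{lem} \label{lem:bottom}
Let a finite group $G$ act on a connective commutative ring spectrum $B$. Then
$B^{tG} \simeq *$ if and only if $\hat{H}^0(G;B_0) = 0$.
\end{lem}
\begin{proof}
The truncation $B \ra HB_0$ induces a map of unital rings
$\pi_0B^{tG} \ra \hat{H}^0(G;B_0)$. If the source is zero, so is the target.
Conversely, the $E^2$-page for $B^{tG}$ is a unital module over
$\hat{H}^0(G;B_0)$, so it vanishes if this ring does.
\end{proof}

\subsection{Smashing with finite complexes} \label{subsec:complexes}

In this subsection $B$ is a connective commutative ring spectrum with a
$C_p$-action such that $B_0 = \Z_{(p)}$ and $B_*$ is concentrated in even
degrees. Furthermore, $X$ is a finite spectrum whose integral homology is free
of rank $N$ and concentrated in even degrees. Then $B \wedge X$ is a free
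$B$-module on $N$ generators of even degree, because the Atiyah-Hirzebruch
spectral sequence collapses.

\begin{lem} \label{lem:free}
The $B^{tC_p}$-module $B^{tC_p} \wedge X$ is free on $N$ generators of even
degree.
\end{lem}
\begin{proof}
The left adjoint of the forgetful functor from commutative ring spectra with
$C_p$-action to commutative ring spectra sends $B$ to $B^{\wedge p}$ with the
cyclic action. The counit is an equivariant map of commutative ring spectra
$\mu \colon B^{\wedge p} \ra B$. The Tate diagonal
$\Delta \colon Y \ra (Y^{\wedge p})^{tC_p}$ is a lax symmetric monoidal
transformation of functors on spectra \cite[Proposition III.3.1]{ns}. Therefore
\[ B \xrightarrow{\ \Delta\ } (B^{\wedge p})^{tC_p}
   \xrightarrow{\ \mu^{tC_p}\ } B^{tC_p} \]
is a map of commutative ring spectra, and
$B^{tC_p} \wedge X \simeq B^{tC_p} \wedge_B (B \wedge X)$ is the base change
of a free module along it.
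\end{proof}

Recall that $\pi_*H\Z_{(p)}^{tC_p} = \F_p[t^{\pm 1}]$ with $|t| = -2$. The
truncation $B \ra H\Z_{(p)}$ induces maps
\[ f \colon B^{tC_p} \ra H\Z_{(p)}^{tC_p} \qquad \text{and} \qquad
   \rho \colon \hat{H}^*(C_p;B_*X) \ra \hat{H}^*(C_p;H_*(X;\Z_{(p)})). \]
Let $m$ be the $\F_p$-dimension of $\hat{H}^0(C_p;B_*X)$, summed over all
degrees of $B_*X$.

\begin{prop} \label{prop:count}
Assume that $\rho$ is injective and that $m > 0$. Then $k = N/m$ is an
integer, $f_*$ maps $\pi_*B^{tC_p}$ isomorphically onto
$\F_p[t^{\pm k}] \subset \F_p[t^{\pm 1}]$, and
\[ B^{tC_p} \simeq \bigvee_{i \in \Z} \Sigma^{2ki} H\F_p. \]
\end{prop}
\begin{proof}
As $X$ is finite, $B^{tC_p} \wedge X \simeq (B \wedge X)^{tC_p}$, naturally in
$B$. Thus $\rho$ is the map of $E^2$-pages that belongs to $f \wedge X$. Its
target is concentrated in finitely many rows and in even total degrees. By
injectivity the same holds for its source, so both spectral sequences collapse
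at $E^2$. It follows that $f \wedge X$ is injective on homotopy groups. Since
the Tate cohomology of $C_p$ is $2$-periodic, it also follows that
\begin{equation} \label{eq:order}
  |\pi_{2i}(B^{tC_p} \wedge X)| = p^m \quad \text{for all } i \in \Z.
\end{equation}

By Lemma \ref{lem:free}, the map $f \wedge X$ is a wedge of $N$ even
suspensions of $f$. So $f_*$ is injective, and $\pi_*B^{tC_p}$ is a graded
subring of $\F_p[t^{\pm 1}]$. By \eqref{eq:order} this subring is unbounded in
both directions. A submonoid of $\Z$ with positive and negative elements is a
subgroup, so the subring is $\F_p[t^{\pm k}]$ for some $k \geq 1$. A free
module over it on $N$ even generators has total dimension $N$ in any $k$
consecutive even degrees. Comparison with \eqref{eq:order} gives $N = km$.

Finally, $H\Z_{(p)}^{tC_p}$ is an $H\Z$-module and hence equivalent to
$\bigvee_{j \in \Z} \Sigma^{2j}H\F_p$. The composite of $f$ with the
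projection onto the summands with $k \mid j$ is an isomorphism on homotopy
groups.
\end{proof}

For $p=2$ the hypothesis can be checked modulo $2$. We write $\tau$ for the
generator of $C_2$, and $H(d)$ for the homology of the square-zero operator
$d = 1+\tau$ on $B_*X/2$.

\begin{lem} \label{lem:modtwo}
Let $p=2$ and let $B_*$ be torsion free. If $H(d) \ra H_*(X;\F_2)$ is
injective, then $\rho$ is injective and $m = \dim_{\F_2} H(d)$.
\end{lem}
\begin{proof}
We have $\hat{H}^i(C_2;B_*X/2) = H(d)$ for every $i$. As $2$ annihilates Tate
cohomology, there are short exact sequences
\[ 0 \ra \hat{H}^i(C_2;B_*X) \ra H(d) \ra \hat{H}^{i+1}(C_2;B_*X) \ra 0. \]
The injective composite $\hat{H}^i(C_2;B_*X) \ra H(d) \ra H_*(X;\F_2)$ factors
through $\rho$, so $\rho$ is injective. In particular
$\hat{H}^1(C_2;B_*X) = 0$, and hence $\hat{H}^0(C_2;B_*X) \cong H(d)$.
\end{proof}

\section{Describing the Tate spectrum} \label{sec:describing}

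\subsection{Connective topological K-theory}

As a first illustration, take $B = ku_{(2)}$ with complex conjugation and
$X = D\CP^2$. Let $u$ be the Bott class and let $L$ be the hyperplane bundle.
Then $B_*X$ has the basis $z, z^2$ with $z = (L-1)/u$, and
$\tau(z) = z - uz^2$. Thus $d(z) = uz^2$ and $H(d) = \F_2\{z^2\}$. We get $N=2$
and $m=1$, and we recover Rognes' equivalence
$ku_{(2)}^{tC_2} \simeq \bigvee_{i \in \Z}\Sigma^{4i}H\F_2$ (see
\cite[\S 5.3]{rognes}).

\subsection{Weierstrass coordinates} \label{subsec:weierstrass}

Topological modular forms with level structure are the sections of a sheaf of
commutative ring spectra on a compactified modular curve. On an affine chart
with a Weierstrass curve $E$, the value of this sheaf is an even periodic
spectrum whose formal group is identified with $\hat{E}$, naturally in
isomorphisms \cite[Theorems 5.17 and 6.1]{hl}. For the two connective spectra
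below, $B_*$ is the ring of modular forms, with $|a_i| = 2i$ and
$|\lambda_i| = 4$, and the universal curve is as follows (see \cite{mr,hl} and
\cite[\S 7]{st}):
\[ \begin{array}{lll}
B = \tmf_1(3)_{(2)}, & B_* = \Z_{(2)}[a_1,a_3], &
  y^2 + a_1xy + a_3y = x^3; \\[2pt]
B = \tmf(2)_{(3)}, & B_* = \Z_{(3)}[\lambda_1,\lambda_2], &
  y^2 = x(x-\lambda_1)(x-\lambda_2).
\end{array} \]

In both cases $z = -x/y$ is a complex orientation of $B$. Indeed, $B$ is even
and so has some orientation $z'$. On every chart $z$ is a power series in $z'$
with linear term $z'$. Its coefficients glue to modular forms, so they lie in
$B_*$. Hence $B^*\CP^\infty = B^*[[z]]$, and we view $x = z^{-2} + \cdots$ and
$y = -z^{-3} + \cdots$ as Laurent series over $B^*$. By naturality, the group
acts on these series by the coordinate change that belongs to the change of
level structure and preserves the invariant differential. We make this
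explicit.

For $\tmf_1(3)_{(2)}$, the generator $\tau$ of $C_2$ replaces the point
$(0,0)$ of order three by its negative $(0,-a_3)$. In the normal form above the
chosen point is the origin and its tangent is $y=0$. The tangent at $(0,-a_3)$
is $y + a_1x + a_3 = 0$, so
\begin{equation} \label{eq:tau}
  \tau(x) = x, \qquad \tau(y) = y + a_1x + a_3, \qquad \tau(a_i) = -a_i.
\end{equation}

For $\tmf(2)_{(3)}$, put $u_1 = x-\lambda_1$, $u_2 = x-\lambda_2$ and
$u_3 = x$. These are the functions $x - x(P)$ for the three points $P$ of order
two. Renumbering the points only translates $x$. So $\Sigma_3$ fixes $y$ and
permutes the variables of $B_*[x] = \Z_{(3)}[u_1,u_2,u_3]$.

\subsection{Connective topological modular forms (case $n=3$, $p=2$)}

Let $B = \tmf_1(3)_{(2)}$. We first realize the module spanned by the three
functions $1$, $x$ and $y$, up to a harmless correction.

\begin{lem} \label{lem:q}
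There is a finite spectrum $Q$ with three even cells such that $B^*Q$ has a
basis $e_1,e_2,e_3$ with
\[ \tau(e_1) = e_1, \qquad \tau(e_2) = e_2, \qquad
   \tau(e_3) = e_3 + be_1 + ae_2, \]
where $a$ and $b$ are homogeneous polynomial generators of $B_*$.
\end{lem}
\begin{proof}
Let $Y$ be the Thom spectrum of $-3L$ over $\CP^3$. The Thom isomorphism gives
an equivariant identification $B^*Y = z^{-3}B^*[[z]]/zB^*[[z]]$. This module
has the basis $1, z^{-1}, x, y$. The action is given by \eqref{eq:tau}, and
\[ \tau(z^{-1}) = z^{-1} - a_1 - a_3x^{-1} = z^{-1} - a_1 \quad
   \text{in } B^*Y. \]

As $T\CP^2 \oplus \mathbb{C} \cong 3L$, the $(-2)$-skeleton of $Y$ is
$\Sigma^{-2}(\CP^2)^{-T}$. The Pontryagin-Thom collapse therefore gives a map
$c \colon S^{-2} \ra Y$ of degree one on the $(-2)$-cell. Let $Q$ be its
cofiber. The map $c^* \colon B^*Y \ra B_*$ is linear and equivariant, and we
choose the sign of $c$ such that $c^*(z^{-1}) = 1$. We have
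$c^*(1) \in B_{-2} = 0$. The element $c^*(x) \in B_2 = \Z_{(2)}\{a_1\}$ is
$\tau$-invariant and hence zero. Put $w = c^*(y) \in B_4$, so that
$\tau(w) = w$. Then $B^*Q = \ker(c^*)$ has the basis $e_1 = 1$, $e_2 = x$,
$e_3 = y - wz^{-1}$, and the claim holds with $a = a_1$ and $b = a_3 + wa_1$.
\end{proof}

\begin{thm} \label{thm:three}
There is an equivalence
\[ \tmf_1(3)_{(2)}^{tC_2} \simeq \bigvee_{i \in \Z} \Sigma^{8i} H\F_2. \]
\end{thm}
\begin{proof}
Let $X$ be the cofiber of the unit $S^0 \ra F(Q,Q) \simeq DQ \wedge Q$. Its
homology is free of rank $N = 8$ and concentrated in even degrees. By the
K\"unneth isomorphism, $B_*X = \End_{B_*}(B^*Q)/B_*\{\id\}$, and $\tau$ acts by
conjugation. Modulo $2$ the action on $B_*$ is trivial. So $B_*X/2$ consists of
the $3 \times 3$-matrices over $\F_2[a,b]$ modulo scalars, and $\tau$ acts by
conjugation with the block matrix
\[ \begin{pmatrix} I_2 & v \\ 0 & 1 \end{pmatrix}, \qquad
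   v = \begin{pmatrix} b \\ a \end{pmatrix}. \]
Every class has a unique representative
$[P,q,r] = \left(\begin{smallmatrix} P & q \\ r & 0 \end{smallmatrix}\right)$
with a $2 \times 2$-matrix $P$, a column $q$ and a row $r = (r_1,r_2)$.
Multiplying out gives
\[ d[P,q,r] = [\,vr + (rv)I_2,\ Pv + v(rv),\ 0\,], \qquad \text{where} \quad
   vr + (rv)I_2 = \begin{pmatrix} r_2 \\ r_1 \end{pmatrix}
   \begin{pmatrix} a & b \end{pmatrix}. \]

Let $[P,q,r]$ be a cycle. The first component shows that $r = 0$, and then the
second one shows that $Pv = 0$. Since $a$ and $b$ are coprime, both rows of $P$
are multiples of the row $(a \ \ b)$. Adding a boundary $d[0,0,r']$, we can
therefore assume that $P = 0$. Adding a boundary $d[P',0,0] = [0,P'v,0]$, we
can assume in addition that $q$ has entries in $\F_2$.

Thus $H(d)$ consists of the classes of the cycles $[0,q,0]$ with
$q \in \F_2^2$. The map to $H_*(X;\F_2)$ is reduction modulo $a$ and $b$, so
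these classes remain distinct there. By Lemma \ref{lem:modtwo}, Proposition
\ref{prop:count} applies with $m = 2$ and $k = 4$.
\end{proof}

\subsection{Connective topological modular forms (case $n=2$, $p=3$)}

\begin{thm} \label{thm:two}
There are equivalences
\[ \tmf(2)_{(3)}^{tC_3} \simeq \bigvee_{i \in \Z} \Sigma^{6i} H\F_3
   \qquad \text{and} \qquad
   \tmf(2)_{(3)}^{t\Sigma_3} \simeq \bigvee_{i \in \Z} \Sigma^{12i} H\F_3. \]
\end{thm}
\begin{proof}
Let $B = \tmf(2)_{(3)}$ and let $X = D\HP^3$, so $N = 3$. The inverse on the
curve is $(x,y) \mapsto (x,-y)$, that is, $z \mapsto -z$. Hence
$B^*\HP^\infty \subset B^*\CP^\infty$ is the ring of power series in
$c_2(L \oplus L^{-1}) = -z^2$, and
\[ B_*X = z^2B^*[[z^2]]/z^8B^*[[z^2]]. \]
The series $y^{-2}$, $xy^{-2}$ and $x^2y^{-2}$ are even in $z$ and start with
$z^6$, $z^4$ and $z^2$, so they form a basis. As $y$ is invariant, $B_*X$ is
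equivariantly isomorphic, up to a shift, to the module of polynomials of degree
at most two in $B_*[x]$. Division by the invariant monic cubic $u_1u_2u_3$
identifies this module with
\[ \Z_{(3)}[u_1,u_2,u_3]/(u_1u_2u_3). \]
The monomials that are not divisible by $u_1u_2u_3$ form a $\Z_{(3)}$-basis.
The group $C_3$ permutes them freely, with the single exception of $1$. So the
Tate cohomology of $B_*X$ is that of the summand $\Z_{(3)}\{y^{-2}\}$, and this
summand maps isomorphically to $H_{-12}(X;\Z_{(3)})$. Proposition
\ref{prop:count} applies with $m=1$ and $k=3$. It gives the first equivalence
and identifies $\pi_*B^{tC_3}$ with
$\F_3[t^{\pm 3}] \subset \pi_*H\Z_{(3)}^{tC_3}$.

For a $3$-local spectrum $Y$ with a $\Sigma_3$-action, $2$ is invertible, so
$Y^{t\Sigma_3} \simeq (Y^{tC_3})^{hC_2}$ and
$\pi_*Y^{t\Sigma_3} = (\pi_*Y^{tC_3})^{C_2}$. A transposition inverts $C_3$ and
therefore sends $t$ to $-t$. It follows that
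$B^{t\Sigma_3} \ra H\Z_{(3)}^{tC_3}$ is injective on homotopy groups with image
$\F_3[t^{\pm 6}]$. Projecting onto the corresponding wedge summands gives the
second equivalence.
\end{proof}

\begin{rem} \label{rem:credit}
The spectrum $Q$ is a double of the question mark complex, up to shift and
duality. The link between stunted projective spaces and functions on an
elliptic curve with a pole of bounded order is the basis of the work of Bauer
and Meier \cite{bm}. The eight-cell spectrum in Theorem \ref{thm:three} is
modelled on the double of $A(1)$, and cutting such a spectrum out of a smash
product of smaller ones is an idea of J.~Smith \cite[Appendix C]{ravenel}. The
spectrum $D\HP^3$ plays the role of the three-cell complex in the $3$-local
Wood equivalence for $\tmf$ \cite{mathew}, and a cubic algebra like the one in
Theorem \ref{thm:two} appears in \cite[Lemma 2.1]{hr} for a different purpose.
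None of these results is used above.
\end{rem}

\subsection{Connective topological modular forms (general $n$)}

Let $n \geq 2$. The connective commutative ring spectrum $\tmf(n)$ of
\cite{meier} has $\pi_0\tmf(n) = \Z[\frac{1}{n},\zeta_n]$. The root of unity
$\zeta_n$ is the Weil pairing of the level structure, so $GL_2(\Z/n\Z)$ acts on
it through the determinant \cite{km}. The following is a shortened form of the
trace calculation in \cite[Theorem 3.14]{hr}, and we claim no novelty for the
criterion.

\begin{thm} \label{thm:n}
The spectrum $\tmf(n)^{tGL_2(\Z/n\Z)}$ is trivial if and only if
$|SL_2(\Z/n\Z)|$ is a unit in $\Z[\frac{1}{n}]$. In particular, it is
non-trivial whenever $6 \nmid n$, and hence whenever $n$ is odd or a power of
$2$.
\end{thm}
\begin{proof}
The ring of invariants in $\Z[\frac{1}{n},\zeta_n]$ is $\Z[\frac{1}{n}]$. The
norm for $GL_2(\Z/n\Z)$ is $|SL_2(\Z/n\Z)|$ times the trace of
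$\Z[\frac{1}{n}] \subset \Z[\frac{1}{n},\zeta_n]$. This extension is finite
\'etale, so its trace is surjective and
\[ \hat{H}^0(GL_2(\Z/n\Z);\pi_0\tmf(n)) \cong
   \Z[\tfrac{1}{n}]\big/|SL_2(\Z/n\Z)|. \]
Now apply Lemma \ref{lem:bottom}. For the last claim, let $\ell$ be a prime
factor of $n$. The quotient $SL_2(\F_\ell)$ of $SL_2(\Z/n\Z)$ has order
$(\ell-1)\ell(\ell+1)$, which is divisible by $6$.
\end{proof}

\end{document}
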